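\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pen}{\mathrm{pen}_n}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}
\title[Dual divergences under quadratic mean differentiability]{Efficient and robust estimation and tests through dual divergences under quadratic mean differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broniatowski and Keziou proved that minimum dual $\phi$-divergence estimates are efficient, and that the associated test statistics have $\chi^2$ limits, in three times differentiable models with a common support. We ask whether differentiability in quadratic mean at the true parameter, together with identifiability, is enough. For the original estimates the answer is negative, for every $\phi$, in each dimension $d\ge2$; we give a positive result under a Sobolev condition whose exponent is sharp. The answer becomes positive when the dual criterion is averaged over Hellinger balls of radius $n^{-1/2}$ and penalized by their mass. The averaged estimate also satisfies a finite sample Hellinger oracle inequality, whatever the law of the data. These results hold in all models if and only if the conjugate of $\phi$ is bounded on its domain.

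\smallskip\noindent
Key words: $\phi$-divergence; Duality; Differentiability in quadratic mean; Efficiency; Robustness; Wilks theorem; Oracle inequality.
\end{abstract}
\maketitle

\section{Introduction and notation}

\noindent Let $\lambda$ be a $\sigma$-finite measure on $(\mathcal X,\mathcal B)$ and $\Theta$ a Borel subset of $\mathbb R^d$. Consider probability measures (p.m.'s) $P_\theta=p_\theta\cdot\lambda$, $\theta\in\Theta$, where $(\theta,x)\mapsto p_\theta(x)\in[0,\infty[$ is measurable. The supports may depend on $\theta$; we set $0/0=1$ and $y/0=\infty$ for $y>0$. Throughout, $\phi:\,]0,\infty[\to[0,\infty[$ is convex, continuously differentiable and twice differentiable at $1$, with $\phi(1)=0$ and the normalization $\phi''(1)=1$. Values at $0$ and $\infty$ are defined as limits. The $\phi$-divergence between $P_\theta$ and $P_\alpha$ is
\[
D_\phi(\theta,\alpha):=\int_{p_\alpha>0}\phi(p_\theta/p_\alpha)\,dP_\alpha+\phi'(\infty)P_\theta(p_\alpha=0).
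\]
We write $Pf$ for $\int f\,dP$, and we use the Hellinger and variation distances
\[
H^2(P,Q):=\int(\sqrt{dP}-\sqrt{dQ})^2,\qquad V(P,Q):=\sup_B|P(B)-Q(B)|,
\]
which satisfy $H^2/2\le V\le H$. The empirical measure of an i.i.d.\ sample $X_1,\dots,X_n$ is $P_n$. Define
\begin{equation}\label{h}
g(r):=r\phi'(r)-\phi(r),\qquad
h(\theta,\alpha,x):=\int_{p_\theta>0}\phi'\Big(\frac{p_\theta}{p_\alpha}\Big)dP_\theta-g\Big(\frac{p_\theta}{p_\alpha}(x)\Big).
\end{equation}
The dual estimates of the divergence and of the true parameter $\theta_T$ are
\begin{equation}\label{plain}
\widetilde D_n(\theta):=\sup_{\alpha\in\Theta}P_nh(\theta,\alpha),\quad
\widetilde\alpha(\theta):=\arg\sup_{\alpha\in\Theta}P_nh(\theta,\alpha),\quad
\widetilde\theta:=\arg\inf_{\theta\in\Theta}\widetilde D_n(\theta);
\end{equation}
see Keziou (2003), Liese and Vajda (2006) and Broniatowski and Keziou (2009). We call them the \emph{plain} estimates.

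\subsection{Examples of $\phi$-divergences}
The function $g$ is nondecreasing, and the central condition of this paper is
\begin{enumerate}
\item[(B)] $g$ is bounded.
\end{enumerate}
It holds for Le Cam's triangular divergence, for which
\begin{equation}\label{lecam}
\phi(r)=\frac{(r-1)^2}{r+1},\qquad g(r)=\frac{(r-1)(3r+1)}{(r+1)^2}\in[-1,3].
\end{equation}
It fails for the power divergences, for which $g(r)=(r^\gamma-1)/\gamma$ or $g(r)=\log r$; the last case gives maximum likelihood. However, every $\phi$ satisfies (B) after \emph{clipping}, that is, after it is continued affinely outside $[1/R,R]$ for some $R>1$. Clipping amounts to projecting the ratio $p_\theta/p_\alpha$ on $[1/R,R]$ in \eqref{h}.

\subsection{Earlier work and motivations}
Broniatowski and Keziou (2009) proved that $\widetilde\theta$ is asymptotically efficient, and that $2n\widetilde D_n$ yields $\chi^2$ tests of simple and composite hypotheses. They assume a common support, three derivatives in $\theta$ and domination of the third derivatives of $h$. They also assume consistency, which they derive from a uniform law of large numbers; without it they obtain results for local optimizers. Among their open problems are the choice of a divergence which is both efficient and robust, and the treatment of models in which maximum likelihood is inconsistent. Toma and Broniatowski (2011) studied influence functions. Broniatowski (2014) related $\widetilde\theta$ to maximum likelihood in exponential families, and Al Mohamad (2018) argued that it is generally not robust. Shen, Chen and Zhang (2022) obtained efficiency of related adversarial estimates, again with three derivatives.

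The closest results on robustness belong to the theory of $\rho$-estimation. Baraud, Birg\'e and Sart (2017) and Baraud and Birg\'e (2018) obtain Hellinger oracle inequalities from a min-max criterion built on a bounded function of likelihood ratios. Baraud and Birg\'e (2020) give a Bayesian version, and Khribch and Alquier (2026) a softened one with PAC-Bayes bounds. Efficiency of such procedures has been proved, by comparison with the likelihood, under strong regularity assumptions; see Baraud, Birg\'e and Sart (2017) section 5.1, Sart (2016) theorem 2.2, and Baraud and Birg\'e (2020) section 7. On the other hand, it is classical since Le Cam that Bayes estimates are efficient under differentiability in quadratic mean and a testing condition; see van der Vaart (1998) chapter 10. They are not robust in the Hellinger sense.

One would like the dual method to be efficient, to give $\chi^2$ tests and to be robust under nothing more than what is needed to state efficiency: differentiability in quadratic mean at $\theta_T$, nonsingular information and identifiability. For the plain estimates we show that this is false (theorem \ref{fail}), and we find the exact Sobolev exponent that restores the limit laws (theorem \ref{sob}). Our main result is that it is true for an averaged criterion (theorems \ref{oracle} and \ref{main}), with no pointwise smoothness, envelope, entropy, compactness or consistency assumption. It is true exactly for the divergences satisfying (B) (theorem \ref{nec}). To our knowledge, a Hellinger oracle inequality and efficiency had not been obtained together under these assumptions.

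We borrow the use of bounded functions of likelihood ratios, and of prior masses of Hellinger balls, from the works on $\rho$-estimation. The change of measure in the proof of theorem \ref{oracle} is the PAC-Bayes argument; see Catoni (2007). The condition in theorem \ref{sob} is of the type used by Ibragimov and Has'minskii (1981) for maximum likelihood, and section 4 is in the spirit of the examples of Le Cam (1990).

Section 2 derives two exponential inequalities from (B). Section 3 defines the estimates and gives their finite sample and asymptotic properties. Section 4 contains the counterexamples. Proofs are gathered in the Appendix. The constants $c,C>0$ may change from line to line, and outer probability is used where needed.

\section{Fenchel duality with a bounded conjugate}

\noindent Extend $\phi$ by $+\infty$ on $]-\infty,0[$ and let $\phi^*$ be its conjugate. Since $g=\phi^*\circ\phi'$, condition (B) says that $\phi^*$ is bounded on its domain. Assume (B). Since $\phi\le-g$ on $]0,1]$ and $(\phi(r)/r)'=g(r)/r^2$, both $\phi(0)$ and $\phi'(\infty)$ are finite. Also $r|\phi'(r)|\le\phi(0)$ on $]0,1]$. Hence $h$ is well defined and uniformly bounded in every model. With $\beta(r):=g(r)-\phi'(r)$, direct substitution gives
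\begin{equation}\label{ident}
P_\alpha h(\theta,\alpha)=D_\phi(\theta,\alpha),\qquad
P_\theta h(\theta,\alpha)=-P_\theta\,\beta(p_\theta/p_\alpha).
\end{equation}
As $r\to1$ we have $g(r)\sim r-1$ and $\beta(r)\sim\phi(r)\sim(r-1)^2/2$. Moreover, $\beta(r)=\int_1^r(\phi'(r)-\phi'(y))\,dy$ is monotone on each side of $1$. So, with $\psi(r):=|\sqrt r-1|/(\sqrt r+1)$, there are constants $A\ge4$ and $0<a\le2$ such that
\begin{equation}\label{comp}
|g|\le A\psi,\qquad \beta\ge a\psi^2,\qquad a(\sqrt r-1)^2\le\phi(r)\le C(\sqrt r-1)^2 .
\end{equation}
Put $\kappa_0:=8A^2/a$ and $c_1:=a/128$. For \eqref{lecam} one can take $A=6$ and $a=1$.

\begin{lemma}\label{expo}
Assume (B). There is $C_1=C_1(\phi)$ such that, for all $\kappa\ge\kappa_0$, all $\theta,\alpha\in\Theta$ and every p.m.\ $P$,
\begin{align*}
\kappa\log Pe^{h(\theta,\alpha)/\kappa}&\le C_1H^2(P,P_\theta)-2c_1V^2(P,P_\alpha),\\
\kappa\log Pe^{-h(\theta,\alpha)/\kappa}&\le C_1H^2(P,P_\alpha)-2c_1H^2(P,P_\theta).
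\end{align*}
\end{lemma}

\section{Estimation and tests through the averaged dual criterion}

\noindent Fix a p.m.\ $\pi$ on $\Theta$ and a constant $\kappa\ge\kappa_0$. Define
\[
B_n(\theta):=\{t\in\Theta;\ H^2(P_t,P_\theta)\le1/n\},\qquad
\Theta_n:=\{\theta\in\Theta;\ \pi(B_n(\theta))>0\}.
\]
Joint measurability makes the model separable for $H$, so $\Theta_n$ is non void. For $\theta\in\Theta_n$, let $\pi_\theta:=\pi(\,\cdot\,|B_n(\theta))$ and $\pen(\theta):=-(\kappa/n)\log\pi(B_n(\theta))$. The \emph{averaged dual criterion} is
\begin{equation}\label{Gamma}
\Gamma_n(\theta,\alpha):=\iint P_nh(s,t)\,\pi_\theta(ds)\,\pi_\alpha(dt)+\pen(\theta)-\pen(\alpha).
\end{equation}
We use it as in \eqref{plain}:
\[
\widehat D_n(\theta):=\sup_{\alpha\in\Theta_n}\Gamma_n(\theta,\alpha),\quad
\widehat\alpha(\theta):=\arg\sup_{\alpha\in\Theta_n}\Gamma_n(\theta,\alpha),\quad
\widehat\theta:=\arg\inf_{\theta\in\Theta_n}\widehat D_n(\theta).
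\]
Here and in \eqref{plain}, any point at which the criterion is within $n^{-2}$ of its optimum is allowed, so the estimates always exist under (B). For $\Theta_0\subset\Theta$, put $\widehat D_n(\Theta_0):=\inf_{\Theta_0\cap\Theta_n}\widehat D_n$. Neither the data nor the densities are smoothed. In a regular model each of the two averages creates a bias of order $1/n$, and these two biases cancel.

\subsection{Finite sample behavior}
The local complexity of the model at $\theta\in\Theta_n$ is measured by
\[
\rho_n(\theta):=\log\frac{\int\exp\{-c_1nV^2(P_\theta,P_t)/(2\kappa)\}\,\pi(dt)}{\pi(B_n(\theta))}.
\]
It lies between $-1/2$ and $-\log\pi(B_n(\theta))$.

\begin{theorem}\label{oracle}
Assume (B), and let the sample have an arbitrary law $P$. For $\xi>0$, put
$\mathcal R_n(\theta):=H^2(P,P_\theta)+\kappa(1+\xi+\rho_n(\theta))/n$.
There are $c,C>0$, depending only on $\phi$, such that with probability at least $1-2e^{-\xi}$,
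\begin{equation}\label{two}
cH^2(P,P_\theta)-C\mathcal R_n(\alpha)\le\Gamma_n(\theta,\alpha)\le C\mathcal R_n(\theta)-cV^2(P,P_\alpha)
\end{equation}
for all $\theta,\alpha\in\Theta_n$, and
\begin{equation}\label{orac}
H^2(P,P_{\widehat\theta})\le C\inf_{\theta\in\Theta_n}\mathcal R_n(\theta).
\end{equation}
\end{theorem}

\subsection{Efficiency and limit laws of the test statistics}
Write $P_T:=P_{\theta_T}$ and $p_T:=p_{\theta_T}$. We say that (A) holds at $\theta_T$ if the following three conditions are met.
\begin{enumerate}
\item[(A.1)] $\theta_T$ is interior to $\Theta$, and there is $\dot\ell\in L^2(P_T)^d$, with $I:=P_T\dot\ell\dot\ell^{\top}$ nonsingular, such that
\[
\int\big(\sqrt{p_{\theta_T+u}}-\sqrt{p_T}-\tfrac12u^\top\dot\ell\sqrt{p_T}\big)^2d\lambda=o(|u|^2)\quad\text{as }u\to0;
\]
\item[(A.2)] $\inf_{|\theta-\theta_T|>\epsilon}H(P_\theta,P_T)>0$ for every $\epsilon>0$;
\item[(A.3)] near $\theta_T$, $\pi$ has a Lebesgue density which is continuous and positive at $\theta_T$.
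\end{enumerate}
Recall that (A.1) implies $P_T\dot\ell=0$. Put $W_n:=I^{-1}\sqrt n\,P_n\dot\ell$, $\|u\|_I^2:=u^\top Iu$ and $\tau(\theta):=\min(|\theta-\theta_T|,1)$.

\begin{theorem}\label{main}
Assume (B), and (A) at $\theta_T$. Under $P_T$, the following hold.
\begin{enumerate}
\item[(a)] Each of $\sqrt n(\widehat\theta-\theta_T)$, $\sqrt n(\widehat\alpha(\widehat\theta)-\theta_T)$ and $\sqrt n(\widehat\alpha(\theta_T)-\theta_T)$ equals $W_n+o_P(1)$, and so converges in distribution to $\mathcal N(0,I^{-1})$.
\item[(b)] $2n\widehat D_n(\theta_T)=\|W_n\|_I^2+o_P(1)$, which converges in distribution to $\chi^2_d$.
\item[(c)] For any set $\Theta_0\subset\Theta$ containing $\theta_T$,
\[
2n\widehat D_n(\Theta_0)=\inf_{\theta\in\Theta_0}\|\sqrt n(\theta-\theta_T)-W_n\|_I^2+o_P(1).
\]
The limit law is $\chi^2_l$ if $\Theta_0$ is, near $\theta_T$, a $C^1$ submanifold of codimension $l$. If $\theta_T$ is not in the closure of $\Theta_0$, then $n\widehat D_n(\Theta_0)\to\infty$ in probability.
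\end{enumerate}
Moreover:
\begin{enumerate}
\item[(d)] There are $C$ and $n_0$ such that for all $n\ge n_0$, all $\xi>0$ and every law $P$ of the sample, with probability at least $1-2e^{-\xi}$,
\[
\tau(\widehat\theta)^2\le C\big\{H^2(P,P_T)+(1+\xi)/n\big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (A.3) concerns only the statistician's choice of $\pi$. Condition (A.2) reduces to identifiability when $\Theta$ is compact and $\theta\mapsto P_\theta$ is $H$-continuous. If it fails, there are $\theta_n$ bounded away from $\theta_T$ with $nH^2(P_{\theta_n},P_T)\to0$, and no estimate is consistent both at $\theta_T$ and along $\theta_n$. Conditions (A.1) and (A.2) hold, for instance, in every location family on $\mathbb R^d$ with finite Fisher information, whatever the tails, zeros or poles of the density.
\end{remark}

\begin{remark}
A contamination of proportion $\epsilon$ gives $H^2(P,P_T)\le2\epsilon$. By (d), it moves $\widehat\theta$ by $O(\sqrt\epsilon+n^{-1/2})$ at most, wherever the outliers lie. When $\Theta$ is bounded, (a) and (d) also give the convergence of all moments of $\sqrt n(\widehat\theta-\theta_T)$.
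\end{remark}

\subsection{Limit laws for a given $\theta\ne\theta_T$}
In the next two theorems we use a stronger form of (B), which \eqref{lecam} satisfies.
\begin{enumerate}
\item[(R)] $\phi$ is $C^2$ and $0<k(r):=r^2\phi''(r)\le C\min(r^{1/2},r^{-1/2})$ for all $r>0$.
\end{enumerate}

\begin{theorem}\label{alt}
Assume (R), and let $\kappa$ exceed a suitable constant depending only on $\phi$. Let $\theta\neq\theta_T$, assume that (A) holds at $\theta_T$ and at $\theta$, and that $P_T\ll P_\theta$. Put $r:=p_\theta/p_T$, $S:=P_T[k(r)\dot\ell\dot\ell^\top]$ and $M:=\Var_{P_T}[k(r)\dot\ell]$. Under $P_T$,
\begin{enumerate}
\item[(a)] $\sqrt n(\widehat\alpha(\theta)-\theta_T)$ converges in distribution to $\mathcal N(0,S^{-1}MS^{-1})$;
\item[(b)] $\sqrt n(\widehat D_n(\theta)-D_\phi(\theta,\theta_T))$ converges in distribution to $\mathcal N(0,\Var_{P_T}g(r))$.
\end{enumerate}
\end{theorem}

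\noindent These are the limit laws found by Broniatowski and Keziou (2009). Part (b) is the one on which their approximation of the power function rests.

\subsection{The plain estimates}
Averaging can be dispensed with under the following Sobolev condition.
\begin{enumerate}
\item[(S$_m$)] $\int|p_\theta^{1/m}-p_\alpha^{1/m}|^m\,d\lambda\le C|\theta-\alpha|^m$ for all $\theta,\alpha\in\Theta$.
\end{enumerate}

\begin{theorem}\label{sob}
Let $\Theta$ be a compact cube. Assume (R), (A.1), (A.2), and (S$_m$) for some $m\ge2$ with $m>d$. Assume that $\theta\mapsto p_\theta(x)$ is continuous for all $x$. Then parts (a), (b) and (c) of theorem \ref{main} hold for the plain estimates \eqref{plain}.
\end{theorem}

\noindent By Kolmogorov's criterion, the continuity is only a choice of versions of the densities. For $d=1$ it is enough that the model be Lipschitz for $H$.

\begin{remark}
Theorem 6 in the arXiv version of Broniatowski (2014) identifies $\widetilde\theta$ with the maximum likelihood estimate in exponential families. Its proof is local in $\alpha$, and the identity can fail for the global min-max. Take \eqref{lecam}, the model $\mathcal N(\theta,1)$ and the sample $(0,0,0,0,0,x)$. Since $\phi'\le1$, $g\ge-1$ and $p_0(0)\ge p_\alpha(0)$, we have $\widetilde D_n(0)\le7/6$. But $\widetilde D_n(x/6)\ge P_nh(x/6,0)\to8/6$ as $x\to\infty$. So the sample mean is not a minimizer for large $x$.
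\end{remark}

\section{Non regular models. Sharpness of the conditions}

\noindent The first result shows that theorem \ref{main} is false for the plain estimates, and that the condition $m>d$ in theorem \ref{sob} cannot be weakened to $m\geq d$.

\begin{theorem}\label{fail}
For each $d\ge2$ there is a location family on the torus $\mathbb R^d/\mathbb Z^d$, indexed by $\Theta=[-1/2,1/2]^d$, with the following properties. All its likelihood ratios lie in $[1/2,2]$, it satisfies (S$_d$), and it satisfies (A.1) and (A.2) at every interior point. Yet, for every $\phi$ and every interior $\theta_T$,
\begin{enumerate}
\item[(a)] for every sample, the minimizers of $\widetilde D_n$ are dense in $\Theta$;
\item[(b)] $\liminf_n\widetilde D_n(\theta_T)>0$ almost surely under $P_T$, and this remains true for any jointly measurable version of the densities.
\end{enumerate}
\end{theorem}

\noindent Thus the plain test rejects the true hypothesis with probability tending to one. The second result characterizes the divergences for which the averaged method always works.

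\begin{theorem}\label{nec}
The following statements about $\phi$ are equivalent.
\begin{enumerate}
\item[(i)] Condition (B) holds.
\item[(ii)] For some $\kappa>0$, $2n\widehat D_n(\theta_T)$ converges in distribution to $\chi^2_d$ in every model satisfying (A).
\item[(iii)] For some $\kappa>0$ and $C$, inequality \eqref{orac}, with $-\log\pi(B_n(\theta))$ in place of $\rho_n(\theta)$, holds with probability at least $1-2e^{-\xi}$ for all models, all $\pi$, $P$, $n$, $\xi$, and all choices of $\widehat\theta$.
\end{enumerate}
\end{theorem}

\noindent When (B) fails, (ii) fails because the statistic need not be finite, and (iii) fails on a three point sample space where every quantity is finite.

\section{Concluding remarks and possible developments}

\noindent With a bounded conjugate and an average over Hellinger balls, the dual method is efficient and gives $\chi^2$ tests at each point satisfying (A), and it is robust in finite samples. Section 4 shows that neither ingredient can simply be dropped. Unclipped power divergences are outside the scope of our positive results; for them the theorems of Broniatowski and Keziou (2009) remain the reference in smooth models. We have not treated boundary values of the parameter, nor the limit law of $\widehat D_n(\Theta_0)$ under a fixed alternative. The constant $\kappa_0$ is not optimized, and the numerical computation of \eqref{Gamma} remains to be studied.

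\section{Appendix}

\subsection*{Proof of lemma \ref{expo}}
Put $r:=p_\theta/p_\alpha$ and $h:=h(\theta,\alpha,\cdot)$. For a p.m.\ $Q$, put $w_Q:=(Q\psi(r)^2)^{1/2}$ and $H:=H(P,Q)$. Since $0\le\psi\le1$, we have $w_P\le w_Q+H$. By \eqref{comp} and the Cauchy--Schwarz inequality,
\[
|Ph-Qh|\le AH(w_P+w_Q)\le\tfrac a4w_Q^2+(A+4A^2/a)H^2,\qquad
\Var_Ph\le2A^2(w_Q^2+H^2).
\]
Now $|h-Ph|\le2A\le\kappa$, and $e^y\le1+y+y^2$ for $|y|\le1$. Hence
\begin{equation}\label{gen}
\kappa\log Pe^{\pm h/\kappa}\le\pm Ph+\kappa^{-1}\Var_Ph\le\pm Qh+\tfrac a2w_Q^2+CH^2(P,Q).
\end{equation}

Take the sign $+$ and $Q=P_\theta$. By \eqref{ident} and \eqref{comp}, $Qh\le-aw_Q^2$. Since $1-1/r\le4\psi(r)$ for $r\ge1$, we have $V(P_\theta,P_\alpha)=Q(1-1/r)_+\le4w_Q$. So \eqref{gen} is at most $CH^2(P,P_\theta)-(a/32)V^2(P_\theta,P_\alpha)$. The first inequality follows from $V^2(P_\theta,P_\alpha)\ge V^2(P,P_\alpha)/2-H^2(P,P_\theta)$.

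Take the sign $-$ and $Q=P_\alpha$. Then $Qh\ge aH^2(P_\theta,P_\alpha)$. Also $w_Q\le H(P_\theta,P_\alpha)$, because $\sqrt{p_\alpha}\,\psi(r)\le|\sqrt{p_\theta}-\sqrt{p_\alpha}|$. So \eqref{gen} is at most $CH^2(P,P_\alpha)-(a/2)H^2(P_\theta,P_\alpha)$, and the triangle inequality gives the second bound. \qed

\subsection*{Proof of theorem \ref{oracle}}
Put $J:=\int\exp\{-c_1nV^2(P,P_t)/\kappa\}\pi(dt)$ and
\begin{align*}
U^+(s,t)&:=n\{P_nh(s,t)-(C_1+c_1)H^2(P,P_s)+c_1V^2(P,P_t)\},\\
U^-(s,t)&:=n\{-P_nh(s,t)-(C_1+c_1)H^2(P,P_t)+c_1H^2(P,P_s)\}.
\end{align*}
By lemma \ref{expo}, independence and $V\le H$, the integrals $\iint e^{U^\pm/\kappa}d\pi\,d\pi$ have expectation at most $J^2$. So both are at most $J^2e^\xi$ on an event of probability at least $1-2e^{-\xi}$. On this event, Jensen's inequality gives, for all $\theta,\alpha\in\Theta_n$,
\[
\iint U^\pm\,d\pi_\theta\,d\pi_\alpha\le\kappa(\xi+2\log J)+n\,\pen(\theta)+n\,\pen(\alpha).
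\]
For $s\in B_n(\theta)$, the distances $H(P,P_s)$ and $V(P,P_s)$ differ from their values at $\theta$ by at most $n^{-1/2}$. Therefore
\begin{align*}
\Gamma_n(\theta,\alpha)&\le C\{H^2(P,P_\theta)+\tfrac1n\}-\tfrac{c_1}2V^2(P,P_\alpha)+\tfrac\kappa n\Big(\xi+2\log\frac J{\pi(B_n(\theta))}\Big),\\
-\Gamma_n(\theta,\alpha)&\le C\{H^2(P,P_\alpha)+\tfrac1n\}-\tfrac{c_1}2H^2(P,P_\theta)+\tfrac\kappa n\Big(\xi+2\log\frac J{\pi(B_n(\alpha))}\Big).
\end{align*}
Since $V^2(P,P_t)\ge V^2(P_\theta,P_t)/2-H^2(P,P_\theta)$, we have, for every $\theta\in\Theta_n$,
\[
\kappa\log\{J/\pi(B_n(\theta))\}\le\kappa\rho_n(\theta)+c_1nH^2(P,P_\theta).
\]
This proves \eqref{two}. Finally, for any $\theta\in\Theta_n$,
\[
cH^2(P,P_{\widehat\theta})-C\mathcal R_n(\theta)\le\Gamma_n(\widehat\theta,\theta)\le\widehat D_n(\widehat\theta)\le\widehat D_n(\theta)+n^{-2}\le C\mathcal R_n(\theta)+n^{-2},
\]
and $n^{-2}\le2\mathcal R_n(\theta)$. This gives \eqref{orac}. \qed

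\subsection*{A local lemma}
Write $\theta_u:=\theta_T+u/\sqrt n$ and $E:=\{w;\ \|w\|_I\le2\}$.

\begin{lemma}\label{local}
Assume (B), (A.1) and (A.2), and also (A.3) in part (ii). Then, uniformly for $u,v$ in bounded sets:
\begin{enumerate}
\item[(i)] $c\tau(\theta)\le V(P_\theta,P_T)\le H(P_\theta,P_T)\le C\tau(\theta)$ for all $\theta\in\Theta$.
\item[(ii)] $n^{d/2}\pi(B_n(\theta_u))$ tends to a positive limit not depending on $u$, and $\rho_n(\theta_u)=O(1)$. In the coordinate $w=\sqrt n(t-\theta_T)$, the p.m.\ $\pi_{\theta_u}$ has a bounded density and a bounded support, and its variation distance to the uniform law on $u+E$ tends to $0$.
\item[(iii)] $\sqrt n\,g(p_{\theta_u}/p_{\theta_v})\to(u-v)^\top\dot\ell$ in $L^2(P_T)$, and $nP_Th(\theta_u,\theta_v)\to(\|u\|_I^2-\|v\|_I^2)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition (A.1) gives $H(P_{\theta_T+u},P_T)=\|u\|_I/2+o(|u|)$ and $2V(P_{\theta_T+u},P_T)=P_T|u^\top\dot\ell|+o(|u|)$. Both leading terms are norms of $u$. Away from $\theta_T$, use (A.2) and $H^2/2\le V\le1$.

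(ii) By (i), $B_n(\theta_u)$ lies within $O(n^{-1/2})$ of $\theta_T$. In that range, (A.1) gives $\sqrt nH(P_{\theta_w},P_{\theta_u})=\|w-u\|_I/2+o(1)$ uniformly. So, in the coordinate $w$, the ball lies between $u+(1-o(1))E$ and $u+(1+o(1))E$. With (A.3), this gives the claims on $\pi(B_n(\theta_u))$ and $\pi_{\theta_u}$. By (i) again, the numerator in $\rho_n(\theta_u)$ is at most $C\int e^{-cn\tau^2}d\pi=O(n^{-d/2})$.

(iii) It suffices to consider sequences $u_n\to u$ and $v_n\to v$. Let $y_n,z_n,z$ be the square roots of $p_{\theta_{u_n}},p_{\theta_{v_n}},p_T$, and let $r_n:=y_n^2/z_n^2$. In $L^2(\lambda)$,
\[
\sqrt n(y_n-z)\to\tfrac12u^\top\dot\ell\,z,\qquad\sqrt n(z_n-z)\to\tfrac12v^\top\dot\ell\,z .
\]
Hence $\sqrt n(r_n-1)\to e:=(u-v)^\top\dot\ell$ in $P_T$-probability. By \eqref{comp},
\[
(z+z_n)|g(r_n)|\le A(|z-z_n|+2|y_n-z_n|),\qquad z_n^2\phi(r_n)\le C(y_n-z_n)^2,
\]
where $z_n^2\phi(r_n)$ means $y_n^2\phi'(\infty)$ when $z_n=0$. Multiplied by $\sqrt n$ and $n$ respectively, these bounds converge in $L^2(\lambda)$ and $L^1(\lambda)$, to limits vanishing on $\{z=0\}$. By generalized dominated convergence, $\sqrt n\,zg(r_n)$ and $\sqrt n\,z_ng(r_n)$ tend to $ze$ in $L^2(\lambda)$, and $nD_\phi(\theta_{u_n},\theta_{v_n})\to\|u-v\|_I^2/2$. Then, by \eqref{ident},
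\begin{align*}
nP_Th(\theta_{u_n},\theta_{v_n})&=nD_\phi(\theta_{u_n},\theta_{v_n})+n\int(z_n-z)(z_n+z)g(r_n)\,d\lambda\\
&\to\tfrac12\|u-v\|_I^2+v^\top I(u-v)=\tfrac12(\|u\|_I^2-\|v\|_I^2).\qedhere
\end{align*}
\end{proof}

\subsection*{Proof of theorem \ref{main}}
Part (d) follows from \eqref{orac} with $\theta=\theta_T$, from lemma \ref{local} (i) and (ii), and from the triangle inequality. For the other parts, put $L_n(u):=u^\top IW_n-\|u\|_I^2/2$. We claim that, for every $K>0$,
\begin{align}
&\sup_{|u|,|v|\le K}|n\Gamma_n(\theta_u,\theta_v)-L_n(v)+L_n(u)|=o_P(1),\label{Pa}\\
&\sup_{|u|\le K}\ \sup_\alpha\{n\Gamma_n(\theta_u,\alpha)+cn\tau(\alpha)^2\}\le O_P(1),\label{Pb}\\
&\sup_\theta\{cn\tau(\theta)^2-n\Gamma_n(\theta,\theta_T)\}\le O_P(1).\label{Pc}
\end{align}
The last two follow from \eqref{two} with $P=P_T$ and lemma \ref{local} (i) and (ii).

To prove \eqref{Pa}, let $R_n(u,v):=nP_nh(\theta_u,\theta_v)-L_n(v)+L_n(u)$. Lemma \ref{local} (iii) shows that the mean and the variance of $R_n(u,v)$ tend to $0$, uniformly on bounded sets. By Fubini's theorem, $\iint|R_n|\,du\,dv\to0$ in probability over any bounded set. The averaging measures have bounded densities and supports. So the average of $R_n$ under $\pi_{\theta_u}\otimes\pi_{\theta_v}$ is $o_P(1)$, \emph{uniformly} for $|u|,|v|\le K$. As $E$ is symmetric, the average of $L_n$ under $\pi_{\theta_u}$ is $L_n(u)-\gamma+o_P(1)$ uniformly, where $\gamma$ is the mean of $\|w\|_I^2/2$ over $E$. The constant $\gamma$ cancels between $u$ and $v$. Lastly, $n\{\pen(\theta_u)-\pen(\theta_v)\}\to0$ uniformly. This proves \eqref{Pa}.

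The rest of the proof uses only \eqref{Pa}--\eqref{Pc}. By \eqref{Pa}, $n\Gamma_n(\theta_u,\theta_T)=O_P(1)$ uniformly for $|u|\le K$. So \eqref{Pb} gives $\sup_{|u|\le K}|\widehat\alpha(\theta_u)-\theta_T|=O_P(n^{-1/2})$. Since $2L_n(v)=\|W_n\|_I^2-\|v-W_n\|_I^2$, a second use of \eqref{Pa} gives, uniformly for $|u|\le K$,
\begin{equation}\label{quad}
\sqrt n(\widehat\alpha(\theta_u)-\theta_T)=W_n+o_P(1),\qquad
2n\widehat D_n(\theta_u)=\|u-W_n\|_I^2+o_P(1).
\end{equation}
Taking $u=0$ proves (b). By \eqref{Pc}, $n\widehat D_n(\theta)\ge cn\tau(\theta)^2-O_P(1)$ uniformly in $\theta$, which proves the last assertion of (c). It also shows that near minimizers of $\widehat D_n$, over any set containing $\theta_T$, lie within $O_P(n^{-1/2})$ of $\theta_T$. Then \eqref{quad} gives (a) and the expansion in (c). For a submanifold, the infimum in (c) is, up to $o_P(1)$, the squared $\|\cdot\|_I$-distance from $W_n$ to the tangent space. Its limit law is $\chi^2_l$. \qed

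\subsection*{Proof of theorem \ref{alt}}
Put $\Delta(s,t):=h(s,t)-h(s,\theta_T)$, $r_1:=p_s/p_T$, $r_2:=p_s/p_t$ and $G:=g(r_2)-g(r_1)$. Then $\Delta(s,t)+G$ does not depend on $x$, and
\[
b(s,t):=-P_T\Delta(s,t)=\int\bar b\,d\lambda,\qquad
\bar b:=\int_{r_1}^{r_2}(p_T-p_s/y)\,g'(y)\,dy .
\]
By (R), $|g(y)-g(y')|\le C\min(1,|\log(y/y')|)\le C|1-y'/y|$. We deduce that
\begin{equation}\label{breg}
c\,p_TG^2\le\bar b\le C(\sqrt{p_t}-\sqrt{p_T})^2 .
\end{equation}
Indeed, where $p_T>0$,
\[
\bar b=p_T\int_{r_1}^{r_2}(1-r_1/y)g'(y)\,dy\ge cp_T\int_{r_1}^{r_2}(g(y)-g(r_1))g'(y)\,dy=cp_TG^2/2,
\]
and $\bar b\ge0$ elsewhere. Where $p_s>0$, the value $p_s/y$ lies between $p_T$ and $p_t$, so $\bar b\le C|p_t-p_T|\min(1,|\log(p_t/p_T)|)$. Where $p_s=0$, either $\bar b=0$, or $p_t=0$ and $\bar b=|g(0)|p_T$. This proves \eqref{breg}. In particular $\Var_{P_T}\Delta\le Cb$. As in \eqref{gen}, for $\kappa$ large enough,
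\begin{equation}\label{expalt}
\kappa\log P_Te^{\Delta(s,t)/\kappa}\le-b(s,t)/2 .
\end{equation}

Let $s_n\in B_n(\theta)$ and $t_n=\theta_T+\delta_nv_n$, with $\delta_n\downarrow0$ and $v_n\to v$. In $P_T$-probability, $r_1\to r\in\,]0,\infty[$ and $(r_2/r_1-1)/\delta_n\to-v^\top\dot\ell$. Using \eqref{breg} for domination, as in lemma \ref{local}, we get
\begin{equation}\label{limalt}
G/\delta_n\to-k(r)v^\top\dot\ell\ \text{ in }L^2(P_T),\qquad b(s_n,t_n)/\delta_n^2\to v^\top Sv/2 .
\end{equation}
The matrix $S$ is positive definite, since $k(r)>0$ and $I$ is nonsingular.

Next, for large $n$, $b(s,t)\ge c\tau(t)^2$ for all $s\in B_n(\theta)$ and $t\in\Theta$. Otherwise $b(s_n,t_n)/\tau(t_n)^2\to0$ along a subsequence. By \eqref{limalt}, $t_n$ then stays away from $\theta_T$. By \eqref{breg}, $G\to0$ in $P_T$-probability. As $g$ is strictly increasing and $r_1\to r$, this forces $p_{t_n}/p_T\to1$ in $P_T$-probability. Hence $V(P_{t_n},P_T)\to0$, which contradicts (A.2).

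Define
\[
Y_n(\alpha):=n\iint P_n\Delta\,d\pi_\theta\,d\pi_\alpha-n\,\pen(\alpha)+n\,\pen(\theta_T),
\]
which differs from $n\Gamma_n(\theta,\alpha)$ by a term free of $\alpha$. By \eqref{expalt} and the lower bound on $b$,
\[
\iint\exp\{n(P_n\Delta(s,t)+c\tau(t)^2/4)/\kappa\}\,\pi_\theta(ds)\,\pi(dt)=O_P(n^{-d/2}).
\]
Jensen's inequality and lemma \ref{local} (i) and (ii) then give $Y_n(\alpha)\le O_P(1)-cn\tau(\alpha)^2$, uniformly in $\alpha$. Put $Z_n:=\sqrt n(P_n-P_T)k(r)\dot\ell$. The argument used for \eqref{Pa}, with \eqref{limalt} in place of lemma \ref{local} (iii), gives
\[
Y_n(\theta_v)=v^\top Z_n-v^\top Sv/2-\gamma'+o_P(1)
\]
uniformly on bounded sets, for a constant $\gamma'$. Hence $\sqrt n(\widehat\alpha(\theta)-\theta_T)=S^{-1}Z_n+o_P(1)$, which proves (a).

We also get $\sup Y_n=O_P(1)$. Lemma \ref{local} (ii), applied at both points, gives $\pen(\theta)-\pen(\theta_T)=O(1/n)$. So
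\[
\widehat D_n(\theta)=\int D_\phi(s,\theta_T)\,\pi_\theta(ds)-\int(P_n-P_T)g(p_s/p_T)\,\pi_\theta(ds)+O_P(1/n).
\]
By bounded convergence, $g(p_s/p_T)\to g(r)$ in $L^2(P_T)$, uniformly for $s\in B_n(\theta)$. So the second integral is $(P_n-P_T)g(r)+o_P(n^{-1/2})$.

For the first integral, write $D_\phi(s,\theta_T)=\int F(\sqrt{p_s},\sqrt{p_T})\,d\lambda$, with $F(y,z):=z^2\phi(y^2/z^2)$ and $F(y,0):=y^2\phi'(\infty)$. By (R), $|\phi'(r)|\le C(1+r^{-1/2})$, so $|\partial_yF|\le C(y+z)$. Also $\partial_yF$ is continuous in $y$ at $(\sqrt{p_\theta},\sqrt{p_T})$, $\lambda$-a.e., because $P_T\ll P_\theta$. Dominated convergence and (A.1) at $\theta$ show that $s\mapsto D_\phi(s,\theta_T)$ is differentiable at $\theta$. By lemma \ref{local} (ii) at $\theta$, the p.m.\ $\pi_\theta$ lives within $O(n^{-1/2})$ of $\theta$ and has mean $\theta+o(n^{-1/2})$. So the first integral is $D_\phi(\theta,\theta_T)+o(n^{-1/2})$, and (b) follows. \qed

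\subsection*{Proof of theorem \ref{sob}}
We use two results of van der Vaart (1998). Let $\mathcal J(\delta)$ denote the $L^2(P_T)$ bracketing integral of a class, and let $\mathbb G_n:=\sqrt n(P_n-P_T)$.
\begin{itemize}
\item Lemma 19.36: if $P_Tf^2<\delta^2$ and $|f|\le A$ over the class, then
\[
\mathbb E\sup|\mathbb G_nf|\le C\mathcal J(\delta)\{1+A\mathcal J(\delta)/(\delta^2\sqrt n)\}.
\]
\item Theorem 19.28: let the classes $\{f_{n,t}\}$ be indexed by a compact metric space and have envelopes with uniformly integrable squares. Suppose that, for all $\delta_n\downarrow0$, $\mathcal J(\delta_n)\to0$ and $P_T(f_{n,s}-f_{n,t})^2\to0$ uniformly over $s,t$ within $\delta_n$. If the covariances converge, then $\mathbb G_nf_{n,t}$ converges weakly, in the uniform norm, to a tight Gaussian process.
\end{itemize}
It suffices to prove \eqref{Pa}--\eqref{Pc} with $P_nh$ in place of $\Gamma_n$.

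On $\{p_T>0\}$ put $\zeta_\theta:=(p_\theta/p_T)^{1/m}$. By (S$_m$), $\|\zeta_\theta-\zeta_\alpha\|_{L^m(P_T)}\le C|\theta-\alpha|$. Dyadic chaining gives, for each cube $Q\subset\Theta$ of side $\epsilon$,
\begin{equation}\label{osc}
\Big\|\sup_{\theta,\alpha\in Q}|\zeta_\theta-\zeta_\alpha|\Big\|_{L^m(P_T)}\le C\epsilon\sum_{j\ge0}2^{j(d/m-1)}\le C\epsilon .
\end{equation}
Fix $K$. Let $Q_n$ be the cube centered at $\theta_T$ with side $2K/\sqrt n$, and put $F_n:=\sqrt n\sup_{Q_n}|\zeta_\theta-1|$. Divide $Q_n$ into $N^d$ cubes with centers $t_j$. By \eqref{osc}, $F_n$ is at most $\max_j\sqrt n|\zeta_{t_j}-1|$ plus a term of $L^2(P_T)$-norm at most $CKN^{d/m-1}$. For fixed $N$, the squares of these maxima are uniformly integrable, by (A.1) and $|\zeta_t-1|\le|\sqrt{p_t/p_T}-1|$. As $N$ is arbitrary and $m>d$, the sequence $F_n^2$ is uniformly integrable. Hence $\mathcal X_n:=\{p_T>0,\ F_n\le\sqrt n/2\}$ has $P_T$-probability $1-o(1/n)$.

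Put $f_{\theta,\alpha}:=1_{\mathcal X_n}\,g(p_\theta/p_\alpha)$. With probability tending to one all the $X_i$ lie in $\mathcal X_n$, and then, uniformly in $\theta$ and $\alpha$,
\[
n(P_n-P_T)h(\theta,\alpha)=-\sqrt n\,\mathbb G_nf_{\theta,\alpha}+o(1).
\]
By (R), both partial derivatives of $(y,z)\mapsto g((y/z)^m)$ are bounded by $C/\max(y,z)$. So, on each of the index sets $Q_n\times\Theta$ and $\Theta\times\{\theta_T\}$,
\[
|f_{\theta,\alpha}-f_{\theta',\alpha'}|\le C(|\zeta_\theta-\zeta_{\theta'}|+|\zeta_\alpha-\zeta_{\alpha'}|),\qquad f_{\theta_T,\theta_T}=0.
\]
By \eqref{osc}, the functions with $|\theta-\theta_T|+|\alpha-\theta_T|\le\delta$ have norm at most $C\delta$, and are covered by $(C\delta/\epsilon)^{2d}$ brackets of size $\epsilon\le C\delta$. Lemma 19.36 bounds the expected supremum of $\sqrt n|\mathbb G_nf|$ over them by $C(1+\sqrt n\delta)$. Summing over $\delta=2^j/\sqrt n$, $j\geq0$, we get, uniformly on the two index sets,
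\[
n|(P_n-P_T)h(\theta_u,\theta_v)|\le O_P(1)\,(1+|u|+|v|)^{3/2}.
\]
As $\Theta$ is bounded, lemma \ref{expo}, Jensen's inequality and lemma \ref{local} (i) give
\[
c|u|^2-C|v|^2\le nP_Th(\theta_u,\theta_v)\le C|u|^2-c|v|^2.
\]
The last two displays imply \eqref{Pb} and \eqref{Pc}.

Finally, apply theorem 19.28 to the functions $\sqrt nf_{\theta_u,\theta_v}-(u-v)^\top\dot\ell$, for $|u|,|v|\le K$. They have envelope $CF_n+2K|\dot\ell|$, are Lipschitz in $(u,v)$ for the $L^2(P_T)$-norm, and have bracketing numbers at most $(C/\epsilon)^{2d}$. By lemma \ref{local} (iii) they tend to $0$ in $L^2(P_T)$, so the limit process vanishes. Together with the convergence of the means in lemma \ref{local} (iii), this proves \eqref{Pa}. \qed

\subsection*{Proof of theorem \ref{fail}}
Let $(q_j)_{j\ge1}$ be dense in the torus, and put
\[
w_0(x):=\frac14\Big(1+\frac1d\sum_{i=1}^d\cos2\pi x_i\Big),\qquad
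w_j(x):=\min\Big\{1,\frac{\log_+(\epsilon_j/|x-q_j|)}{\log(1/\epsilon_j)}\Big\}.
\]
The function $w_j$ equals $1$ within distance $\epsilon_j^2$ of $q_j$ and vanishes beyond distance $\epsilon_j$. Moreover $\int|\nabla w_j|^d=C\{\log(1/\epsilon_j)\}^{1-d}$. As $d\ge2$, we can choose the $\epsilon_j$ so that $\sum_{j\ge1}\|w_j\|_{W^{1,d}}\le1/(16d)$. Then $w:=\min(1,\sum_{j\ge0}w_j)$ belongs to $W^{1,d}$, equals $1$ on a dense open set, and satisfies $\|w-w_0\|_1\le1/(16d)$. In particular $w<1$ on a set of positive measure.

Let $f_1$ and $f_2$ be the densities proportional to $1+w$ and $(1-w)^2$; the second is used in the next proof. At each unit frequency $e_i$, the Fourier coefficients of $1+w_0$ and $(1-w_0)^2$ are $1/(8d)$ and $-3/(16d)$. Replacing $w_0$ by $w$ changes them by at most $1/(16d)$ and $2/(16d)$. So $\hat f(e_i)\ne0$ for $f=f_1,f_2$.

Both location families $p_\theta=f(\cdot-\theta)$ satisfy (A.1) and (A.2) at interior points. They are differentiable in quadratic mean because $\sqrt f\in W^{1,2}$. If $u^\top Iu=0$, then $f$ is invariant in the direction $u$, so $u_i\hat f(e_i)=0$ for all $i$, and $u=0$. Condition (A.2) follows from
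\[
2V(P_\theta,P_\alpha)\ge|\hat f(e_i)|\,|e^{2\pi\mathrm i\theta_i}-e^{2\pi\mathrm i\alpha_i}|.
\]

Take now $f=f_1$. The ratios lie in $[1/2,2]$, and (S$_d$) holds because $f^{1/d}\in W^{1,d}$. The integral in \eqref{h} equals $\Lambda(\alpha-\theta)$, where $\Lambda$ is continuous and periodic with $\Lambda(0)=0$. Put $\bar f:=\max f$ and
\[
O:=\{\alpha\in\Theta;\ p_\alpha(X_i)=\bar f\text{ for all }i\le n\}.
\]
This set contains a finite intersection of dense open sets, so it is dense. As $g$ is nondecreasing, $-P_ng(p_\theta/p_\alpha)\le-P_ng(p_\theta/\bar f)$, with equality for $\alpha\in O$. Hence
\[
\widetilde D_n(\theta)=\max\Lambda-P_ng(p_\theta/\bar f).
\]
Since $g(1)=0$ and $g<0$ on $]0,1[$, the set of minimizers is $O$. This proves (a). Moreover,
\[
\widetilde D_n(\theta_T)\ge-P_ng(p_T/\bar f)\to-P_Tg(p_T/\bar f)>0\quad\text{a.s.}
\]
By Fubini's theorem, another jointly measurable version almost surely has the same values $p_\alpha(X_i)$ for $\alpha=\theta_T$ and for almost every $\alpha$. As $O$ contains a dense open set, the lower bound persists. This proves (b). \qed

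\subsection*{Proof of theorem \ref{nec}}
Theorems \ref{oracle} and \ref{main} show that (i) implies (ii) and (iii). Assume now that $g(0)=-\infty$ or $g(\infty)=\infty$.

To refute (ii), take the location family of $f_2$, with $d=2$ and $\pi$ uniform. Each ball $B_n(\alpha)$ contains a neighborhood of $\alpha$ in $\Theta$. So it contains a set of positive measure on which $p_t(X_1)=0$. Almost surely $X_1-\theta_T$ lies in the support of $f_2(x)\,dx$, so $B_n(\theta_T)$ also contains a set of positive measure on which $p_t(X_1)>0$. If $g(0)=-\infty$, it follows that $\Gamma_n(\theta_T,\theta_T)$ is $+\infty$ or undefined. If $g(\infty)=\infty$, then $\Gamma_n(\theta_T,\alpha)$ is $-\infty$ or undefined for every $\alpha$. In both cases $\widehat D_n(\theta_T)$ is almost surely not a real number.

To refute (iii), take $\Theta=\{0,1\}$, $\pi$ uniform and $\mathcal X=\{1,2,3\}$, with
\[
P_0=\big(\tfrac34(1-\delta),\tfrac14(1-\delta),\delta\big),\qquad
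P_1=\big(\tfrac14(1-R\delta),\tfrac34(1-R\delta),R\delta\big).
\]
Let $P$ be the mixture of $P_0$ and of the Dirac mass at $3$, with weights $1-\epsilon$ and $\epsilon$. For large $n$ the balls are singletons, so $\Gamma_n$ is the empirical mean of $h$, and $h(\theta,\theta)=0$. For fixed $R>1$, as $\delta\to0$,
\[
Ph(0,1)\to b_\epsilon-\epsilon g(1/R),\qquad Ph(1,0)\to b_\epsilon-\epsilon g(R),
\]
where $b_\epsilon$ does not depend on $R$. Choose $R$ large and then $\delta$ small. If $g(\infty)=\infty$, we obtain $Ph(1,0)<0$. Otherwise $g(0)=-\infty$, and we obtain $Ph(1,0)<Ph(0,1)$. In both cases $\widehat D_n(1)\le\widehat D_n(0)$ for all large $n$, almost surely, so $\widehat\theta=1$ is allowed. But $H^2(P,P_0)\le2\epsilon$, while $H(P,P_1)$ stays bounded below as $\epsilon\to0$. Taking $\xi=2$, $\epsilon$ small and $n\to\infty$ contradicts (iii). \qed

\end{document}
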